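\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\sss}{\mathfrak{s}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\nwd}{\mathrm{NWD}}
\newcommand{\BW}{\mathrm{BW}}
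\newcommand{\hBW}{\mathrm{hBW}}
\newcommand{\Fs}{\mathbf{F_\sigma}}
\newcommand{\rest}{{\restriction}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Ideal sequential compactness with and without CH]{Ideal sequential compactness with and without the continuum hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For an ideal $\I$ on $\omega$, a topological space is $\BW(\I)$ if each of its sequences is $\I$-convergent on some set outside $\I$. Kwela and Lesner proved under CH that, for an $\hBW$ ideal $\I$ and a nowhere maximal $P^+$ ideal $\J$, the inclusion $\BW(\I)\subseteq\BW(\J)$ is equivalent to the combinatorial relation $\J\leq_{BW}\I$, and that its failure is always witnessed by a Hausdorff space.

We determine the role of CH in this theorem. The equivalence holds in ZFC, for every ideal $\I$ and every $P^+$ ideal $\J$. The assertion about Hausdorff witnesses is independent of ZFC.

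We also obtain Hausdorff witnesses in ZFC when $\I$ is an $\Fs$ P-ideal, and compact Hausdorff witnesses under CH. In particular, there is in ZFC a Hausdorff sequentially compact space which is not $\BW(\cW)$, where $\cW$ is the van der Waerden ideal.
\end{abstract}

\maketitle

\section{Introduction}

Terminology not explained here is collected in Section \ref{sec:prelim}.

Given an ideal $\I$ on $\omega$ and $A\in\I^+$, a sequence $(x_n)_{n\in A}$ is \emph{$\I$-convergent} to a point $x$ if each neighborhood of $x$ omits $x_n$ only for a set of indices $n\in A$ that belongs to $\I$.

\begin{definition}
$\BW(\I)$ is the class of topological spaces in which every sequence $(x_n)_{n\in\omega}$ has an $\I$-convergent restriction $(x_n)_{n\in A}$ with $A\in\I^+$. As in \cite{KL}, no separation axiom is part of the definition.
\end{definition}

For $\I=\Fin$ this is sequential compactness, and for maximal ideals it is Bernstein's compactness along an ultrafilter \cite{Be}. The ideals with $[0,1]\in\BW(\I)$ were studied in \cite{FMRS}, and general spaces in \cite{FT}. To compare the classes, Kwela and Lesner introduced a preorder $\leq_{BW}$ on ideals. They showed that $\J\leq_{BW}\I$ implies $\BW(\I)\subseteq\BW(\J)$ and proved the following converse.

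\begin{theorem}[{\cite[Theorem 5.1]{KL}}]\label{thm:KL}
Under CH, if $\I$ has the $\hBW$ property and $\J$ is nowhere maximal and $P^+$, then these conditions are equivalent:
\begin{itemize}
\item[(a)] $\J\not\leq_{BW}\I$;
\item[(b)] some $\BW(\I)$ space is not $\BW(\J)$;
\item[(c)] some non-compact Hausdorff $\BW(\I)$ space is not $\BW(\J)$.
\end{itemize}
\end{theorem}

The principal problem left in \cite[Section 6]{KL} is whether CH is needed here. The answer is different for (b) and for (c).

\begin{itemize}
\item The equivalence of (a) and (b) is a theorem of ZFC. It needs no assumption on $\I$, and $\J$ only has to be $P^+$ (Theorem \ref{thm:main}).
\item The implication from (a) to (c) is not a theorem of ZFC. Consistently, there is an $\hBW$ ideal $\I$ such that $\Fin\not\leq_{BW}\I$ and yet all Hausdorff $\BW(\I)$ spaces are sequentially compact (Theorem \ref{thm:fail} and Proposition \ref{prop:model}).
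\item All three conditions are equivalent in ZFC if $\I$ is a $\widehat P^+$ P-ideal, for instance $\Fin$ or a summable ideal (Theorem \ref{thm:Hausdorff}).
\end{itemize}

The existence of compact witnesses is also raised in \cite[Section 6]{KL}. We show that they exist under the hypotheses of Theorem \ref{thm:KL}, and that for $\Fs$ ideals CH can be weakened to $\pp=\max\{\bb,\sss\}$ (Theorem \ref{thm:compact}). For $\J=\Fin$ and a $\widehat P^+$ ideal $\I$ they exist in ZFC (Theorem \ref{thm:compactFin}). As applications, we answer \cite[Question 2]{FT} in ZFC (it was answered under CH in \cite{KL}), and we answer the three questions about $\nwd$ and $\I_d$ listed in \cite[Section 6]{KL}. We do not decide whether ZFC provides a Hausdorff witness for every pair of $\Fs$ ideals; see Section \ref{sec:last}.

Several ingredients have a history. For maximal ideals, inclusion between the classes is the Comfort order, and Theorem \ref{thm:main} is modelled on the fact that below a given ultrafilter this order detects the same weak P-points as the Rudin--Keisler order (see \cite{GF}). Finding an unused node of a tree among $\cc$ many candidates is a device from the theory of almost disjoint refinements \cite{BV}. Its combination with splitting families is due to Shelah \cite{Sh}; see also \cite{RS} and, for Ramsey-type versions of sequential compactness, \cite{CGL}. The recursion under CH in Theorem \ref{thm:compact} adapts the one in \cite{KL}.

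\section{Preliminaries}\label{sec:prelim}

\subsection{Ideals}

Ideals are proper, contain all finite sets and live on $\omega$, or on a countable set identified with $\omega$. Sets outside $\I$ are \emph{positive}, and $\I^+$ is the family of them. We write $A\subseteq^\star B$ when $A\setminus B$ is finite. An ideal is \emph{tall} if every infinite set has an infinite subset in it. It is \emph{nowhere maximal} if every positive set is a union of two disjoint positive sets; all Borel ideals are nowhere maximal.

Our examples are the ideal $\Fin$ of finite sets, the summable ideals, such as $\I_{1/n}=\{A:\sum_{n\in A}1/(n+1)<\infty\}$, the ideal $\cW$ of sets in which the lengths of arithmetic progressions are bounded, the ideal $\I_d$ of sets of asymptotic density zero, and the ideal $\nwd$ of nowhere dense subsets of $\mathbb Q\cap[0,1]$. The first three kinds are $\Fs$. By Mazur's theorem \cite{Ma}, every $\Fs$ ideal equals $\{A:\varphi(A)<\infty\}$ for some lower semicontinuous submeasure $\varphi$. For the cardinals $\pp$, $\bb$ and $\sss$ see \cite{Bl}.

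\begin{definition}[\cite{KL}]
$\J\leq_{BW}\I$ means that some $f:\omega\to\omega$ has the following property: each $A\in\I^+$ admits a $\J$-positive $B\subseteq f[A]$ such that $A\cap f^{-1}[C]\in\I^+$ whenever $C\cap B\in\J^+$.
\end{definition}

We use these facts, which are Theorem 3.3 and parts of Propositions 3.2, 3.4, 4.1, 4.5 and 4.9 of \cite{KL}.
\begin{itemize}
\item[(K1)] If $\J\leq_{BW}\I$, then $\BW(\I)\subseteq\BW(\J)$.
\item[(K2)] If $\J$ is tall, then $\J\not\leq_{BW}\Fin$.
\item[(K3)] $\Fin\leq_{BW}\cW$ and $\Fin\leq_{BW}\I_d$.
\item[(K4)] $\Fin\not\leq_{BW}\I_{1/n}$, $\Fin\not\leq_{BW}\nwd$, and $\cW$ and $\I_{1/n}$ are $\leq_{BW}$-incomparable.
\item[(K5)] There are $\cc$ pairwise $\leq_{BW}$-incomparable summable ideals.
\end{itemize}

\subsection{P-like properties}

An ideal $\I$ is:
\begin{itemize}
\item a \emph{P-ideal} if any countably many members of $\I$ are almost contained in a single member of $\I$;
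\item $P^+$ (respectively, $\widehat P^+$) if for all positive sets $A_0\supseteq A_1\supseteq\cdots$ there is a positive $A$ such that each $A\setminus A_n$ is finite (respectively, in $\I$);
\item $\hBW$ if for every positive $A$ and all sets $Y_0,Y_1,\ldots$ there is a positive $A'\subseteq A$ such that, for each $k$, one of $A'\cap Y_k$ and $A'\setminus Y_k$ is in $\I$.
\end{itemize}
The last condition is equivalent to the usual one, that every sequence in $[0,1]$ indexed by a positive set is $\I$-convergent on a positive subset (\cite[Proposition 3.3]{FMRS}, \cite[Theorem 2.1]{KL}). We have $\Fs\Rightarrow P^+\Rightarrow\widehat P^+\Rightarrow\hBW$. Summable ideals and $\Fin$ are P-ideals.

Call $\mathcal D\subseteq\J^+$ \emph{open dense} if every positive set has a subset in $\mathcal D$, and every positive set almost contained in a member of $\mathcal D$ is in $\mathcal D$. For example, given $C\subseteq\omega$, the positive sets $E$ that are \emph{unsplit} by $C$ (that is, $E\cap C$ or $E\setminus C$ is finite) form an open dense family.

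\begin{lemma}\label{lem:dense}
If $\J$ is $P^+$, then the intersection of countably many open dense families is open dense. If $\J$ is $\Fs$, the same holds for fewer than $\pp$ families.
\end{lemma}

\begin{proof}
Starting below a given positive set, we meet the families one by one along a $\subseteq^\star$-decreasing sequence. So it suffices to know that $\subseteq^\star$-decreasing sequences $(E_\xi)$ of positive sets, of the relevant lengths, have positive pseudo-intersections. For countable sequences this is $P^+$.

Let $\J$ be $\Fs$, with submeasure $\varphi$, and let the length be less than $\pp$. Any finitely many of the families $\{F\in[E_\xi]^{<\omega}:\varphi(F)\geq n\}$ have infinite intersection. Hence some infinite family of finite sets is almost contained in all of them. Its union is a positive pseudo-intersection of $(E_\xi)$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\I$ be $\widehat P^+$, let $A\in\I^+$, and let $R$ be a symmetric relation on the positive subsets of $A$. Suppose that every positive $A'\subseteq A$ has positive subsets $A'_0,A'_1$ such that $B_0\mathrel{R}B_1$ holds for all positive $B_0,B_1\subseteq A$ with $B_0\setminus A'_0,\,B_1\setminus A'_1\in\I$. Then there are positive sets $B_x\subseteq A$, $x\in2^\omega$, with $B_x\mathrel{R}B_y$ whenever $x\neq y$.
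\end{lemma}

\begin{proof}
Iterate the hypothesis to get sets $A_u$, $u\in2^{<\omega}$, starting with $A_\emptyset=A$. Then choose a positive $B_x\subseteq A$ with $B_x\setminus A_{x\rest n}\in\I$ for all $n$.
\end{proof}

\subsection{Filters}

Filters are proper. A filter $\G$ on $X$ is \emph{free} if it contains all cofinite sets, and it \emph{decides} $C$ if it contains $C$ or $X\setminus C$. It is a \emph{P-filter} if for all $U_0,U_1,\ldots\in\G$ there is $U\in\G$ with $U\subseteq^\star U_k$ for all $k$. Two filters are \emph{disjoint} if they contain disjoint sets.

For $f:\omega\to X$ and $A\in\I^+$ put
\[
\F_\I(f,A)=\{U\subseteq X: A\setminus f^{-1}[U]\in\I\}.
\]
We omit the subscript when the ideal is called $\I$. This filter contains the countable set $f[A]$, and $\F(f,A)\subseteq\F(f,B)$ whenever $B\in\I^+$ and $B\setminus A\in\I$. If $X$ is a space, then $f\rest A$ is $\I$-convergent to $x$ exactly when $\F(f,A)$ contains all neighborhoods of $x$.

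We call $f$ \emph{$\I$-to-one} if all its fibers are in $\I$; then $\F(f,A)$ is free. Any other sequence is constant on a positive set, so only $\I$-to-one sequences matter for $\BW(\I)$.

\begin{definition}
A filter $\G$ on a set $X\supseteq\omega$ is \emph{$\J$-thin} if every $B\in\J^+$ has a $\J$-positive subset $E$ with $X\setminus E\in\G$.
\end{definition}

A filter that includes a $\J$-thin filter is $\J$-thin. If $\G$ is free and $\J$-thin, then $\{E\in\J^+:X\setminus E\in\G\}$ is open dense.

\begin{lemma}\label{lem:thin}
$\J\not\leq_{BW}\I$ if and only if for every $f:\omega\to\omega$ there is $A\in\I^+$ such that $\F(f,A)$ is $\J$-thin. In this case the same is true for every $f:\omega\to X$, where $X\supseteq\omega$.
\end{lemma}

\begin{proof}
By definition, $\J\not\leq_{BW}\I$ says that for every $f$ there is $A\in\I^+$ such that each $\J$-positive $B\subseteq f[A]$ has a $\J$-positive subset $E$ with $A\cap f^{-1}[E]\in\I$. The restriction $B\subseteq f[A]$ is immaterial: if $B\in\J^+$ and $B\cap f[A]\in\J$, then $E=B\setminus f[A]$ works. This proves the equivalence.

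Now let $f:\omega\to X$. If $f^{-1}[X\setminus\omega]$ is $\I$-positive, take it as $A$. Otherwise $f$ agrees with a function into $\omega$ outside a set from $\I$, and the first part applies.
\end{proof}

\section{Two ways of building spaces}

\subsection{Spaces determined by filters}

Let $X\supseteq\omega$ and $Y\subseteq X\setminus\omega$. For each $y\in Y$ let $\G_y$ be a free filter on $X$ that contains a countable set. Declare $U\subseteq X$ open if $U\in\G_y$ for all $y\in U\cap Y$. This defines a topology in which the points outside $Y$ are isolated.

\begin{proposition}\label{prop:filters}
The space $X$ is $T_1$ and locally countable. Moreover:
\begin{itemize}
\item[(a)] If for every $\I$-to-one $f:\omega\to X$ there are $A\in\I^+$ and $y\in Y$ with $\G_y\subseteq\F(f,A)$, then $X\in\BW(\I)$.
\item[(b)] Suppose that for every $B\in\J^+$ and every countable $Y_0\subseteq Y$ there is a $\J$-positive $E\subseteq B$ with $X\setminus E\in\G_y$ for all $y\in Y_0$. Then $X\notin\BW(\J)$. This hypothesis holds if $\J$ is $P^+$ and all $\G_y$ are $\J$-thin.
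\item[(c)] If the $\G_y$ are pairwise disjoint P-filters, then $X$ is Hausdorff.
\end{itemize}
\end{proposition}

\begin{proof}
Cofinite sets are open because the filters are free. Fix countable sets $S_y\in\G_y$. Closing a countable set under the operation $y\mapsto S_y$ produces a countable open set, so $X$ is locally countable.

(a): Every neighborhood of $y$ belongs to $\G_y$.

(b): We show that the sequence $(n)_{n\in B}$ is not $\J$-convergent to $x$, for any $B\in\J^+$ and $x\in X$. This is clear if $x\in\omega$, since then $x$ is isolated. Otherwise take a countable open $S\ni x$, and choose $E$ for $B$ and $Y_0=S\cap Y$. Then $S\setminus E$ is an open neighborhood of $x$ that misses the positive set $E\subseteq B$. The last sentence of (b) follows from Lemma \ref{lem:dense}.

(c): Let $x\neq x'$, take a countable open $S\ni x,x'$, and list $S\cap Y$ without repetitions as $y_0,y_1,\ldots$. For $j\neq k$ some member of $\G_{y_k}$ has its complement in $\G_{y_j}$. As $\G_{y_k}$ is a P-filter and the filters are free, there is a single $M_k\in\G_{y_k}$ with $X\setminus M_k\in\G_{y_j}$ for all $j\neq k$. The sets
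\[
N_{y_k}=(S\cap M_k)\setminus\big(\{x,x'\}\cup M_0\cup\dots\cup M_{k-1}\big)\in\G_{y_k}
\]
are pairwise disjoint. Let $U$ and $U'$ be the closures of $\{x\}$ and $\{x'\}$ under $y\mapsto N_y$. Both are open. Each of their points is the last term of a finite chain $z_0,\ldots,z_m$ with $z_0\in\{x,x'\}$ and $z_{i+1}\in N_{z_i}$. Since the sets $N_y$ are pairwise disjoint and omit $x$ and $x'$, such a chain is determined by its last term. Hence $U\cap U'=\emptyset$.
\end{proof}

\subsection{Stone spaces of almost laminar families}

Call a family $\cL$ of subsets of $\omega$ \emph{almost laminar} if any two of its members are almost disjoint or $\subseteq^\star$-comparable. Let $K(\cL)$ be the Stone space of the Boolean algebra generated by $\cL\cup\Fin$. We identify $n\in\omega$ with the corresponding principal ultrafilter. Then $K(\cL)$ is a zero-dimensional Hausdorff compactification of $\omega$.

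\begin{proposition}\label{prop:stone}
Let $\cL$ be almost laminar.
\begin{itemize}
\item[(a)] Suppose that $\I$ is $\hBW$ and that for every $\I$-to-one $f:\omega\to\omega$ there is $A\in\I^+$ such that $\F(f,A)$ decides all members of $\cL$. Then $K(\cL)\in\BW(\I)$.
\item[(b)] If for every $B\in\J^+$ there is $L\in\cL$ with $B\cap L,\,B\setminus L\in\J^+$, then $K(\cL)\notin\BW(\J)$.
\end{itemize}
\end{proposition}

\begin{proof}
(b): Each $L\in\cL$ is the trace of a clopen set, so $(n)_{n\in B}$ is never $\J$-convergent.

(a): Let $(p_n)_{n\in\omega}$ be an $\I$-to-one sequence in $K(\cL)$. It suffices to find $A'\in\I^+$ such that, for each $C\in\cL\cup\Fin$, the set $\{n\in A':C\in p_n\}$ or its complement in $A'$ is in $\I$. Indeed, this property then extends to all members of the algebra, and those for which the complement is in $\I$ form an ultrafilter to which $(p_n)_{n\in A'}$ is $\I$-convergent.

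Put $A=\{n:p_n\notin\omega\}$. If $A\in\I$, redefine the sequence to be $0$ on $A$ and apply the hypothesis. So let $A\in\I^+$. For $n\in A$ the ultrafilter $p_n$ contains no finite set. Therefore any two of the sets $S_L=\{n\in A:L\in p_n\}$, $L\in\cL$, are disjoint or comparable under inclusion. There is a linear order on $A$ in which every $S_L$ is convex: for finitely many sets this follows by induction, and in general by compactness of the space of linear orders on $A$. (This is the familiar embedding of tree algebras in interval algebras, cf.\ \cite[\S16]{Ko}.)

Take a strictly increasing $e:A\to[0,1]$, and a positive $A'\subseteq A$ on which $e$ is $\I$-convergent to some $r$. Shrinking $A'$, and using symmetry, we may assume that $e(n)<r$ for all $n\in A'$. Let $L\in\cL$. If $e[S_L\cap A']$ is bounded away from $r$, then $S_L\cap A'\in\I$. Otherwise fix $m\in S_L\cap A'$. By convexity, $S_L$ contains every $n\in A'$ with $e(n)\geq e(m)$, and so $A'\setminus S_L\in\I$.
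\end{proof}

\section{Main result}\label{sec:main}

All results of this section are proved in ZFC.

\begin{theorem}\label{thm:main}
Let $\I$ be any ideal and let $\J$ be a $P^+$ ideal. The following are equivalent:
\begin{itemize}
\item[(a)] $\J\not\leq_{BW}\I$;
\item[(b)] some $\BW(\I)$ space is not $\BW(\J)$;
\item[(c)] some locally countable $T_1$ space of cardinality $\cc$ is $\BW(\I)$ and not $\BW(\J)$.
\end{itemize}
\end{theorem}

\begin{proof}
(c)$\implies$(b) is trivial, and (b)$\implies$(a) is (K1).

(a)$\implies$(c): Let $X$ be the ordinal $\cc$ and $Y=X\setminus\omega$. Since $\cc^\omega=\cc$, we can list the $\I$-to-one sequences in $X$ as $f_y$, $y\in Y$. By Lemma \ref{lem:thin} there are $A_y\in\I^+$ such that the free filters $\G_y=\F(f_y,A_y)$ are $\J$-thin. Apply Proposition \ref{prop:filters}(a) and (b).
\end{proof}

\begin{remark}
The remaining hypothesis cannot be dropped, or even weakened to $\widehat P^+$. The ideal $\Fin\otimes\Fin$ is $\widehat P^+$ and not $\leq_{BW}\Fin$, but it defines the same class of spaces as $\Fin$ \cite[Example 4.4 and Remark 5.2]{KL}.
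\end{remark}

To make the space Hausdorff, we have to choose the filters more carefully.

\begin{theorem}\label{thm:Hausdorff}
Let $\I$ be a $\widehat P^+$ P-ideal and let $\J$ be a $P^+$ ideal. Then $\J\not\leq_{BW}\I$ if and only if some non-compact Hausdorff $\BW(\I)$ space is not $\BW(\J)$.
\end{theorem}

\begin{proof}
One direction is (K1). Assume $\J\not\leq_{BW}\I$, let $X=\cc$, and list the $\I$-to-one sequences in $X$ as $f_y$, $\omega\leq y<\cc$.

Each $\F(f_y,A)$ is a P-filter. Indeed, given its members $U_k$, take $C\in\I$ almost containing all the sets $A\setminus f_y^{-1}[U_k]$. Then $f_y[A\setminus C]$ belongs to the filter and is almost contained in each $U_k$. So our task is to obtain pairwise disjoint filters.

\medskip
\textbf{Tables of filters.}
Fix a well-ordering of $\mathcal P(X)$. Let $\Gamma$ be a function whose domain is a set of transfinite sequences of subsets of $X$ and whose values are filters on $X$. A filter $\cH$ \emph{follows} a sequence $s=(s_\xi)_{\xi<\delta}$ if, for each $\xi<\delta$,
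\[
s\rest\xi\in\dom\Gamma,\qquad s_\xi\text{ is the first member of }\Gamma(s\rest\xi)\setminus\cH,\qquad X\setminus s_\xi\in\cH.
\]
We call $\Gamma$ a \emph{table} if $\Gamma(s)$ follows $s$ for every $s\in\dom\Gamma$. Tables have the following properties.
\begin{itemize}
\item[(T1)] The sequences followed by $\cH$ are the initial segments of a single sequence $s(\cH)$.
\item[(T2)] If $\cH$ follows $s$, then so does every filter $\cH'\supseteq\cH$.
\item[(T3)] If $s,t\in\dom\Gamma$ are distinct, then $\Gamma(s)$ and $\Gamma(t)$ are disjoint.
\end{itemize}
For (T1), note that each term is determined by $\cH$ and the preceding terms. For (T2), the members of $\Gamma(s\rest\xi)$ preceding $s_\xi$ lie in $\cH\subseteq\cH'$, and so does $X\setminus s_\xi$.

For (T3), suppose first that $t$ properly extends $s$, which has length $\delta$. Then $t_\delta\in\Gamma(s)$ and $X\setminus t_\delta\in\Gamma(t)$. If neither sequence extends the other, let $\xi$ be their first difference, say with $s_\xi$ preceding $t_\xi$. Both sets are in $\Gamma(s\rest\xi)$, so $s_\xi\in\Gamma(t)$, while $X\setminus s_\xi\in\Gamma(s)$.

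\medskip
\textbf{Claim.} \emph{Let $\Gamma$ be a table with $|\dom\Gamma|<\cc$, let $f:\omega\to X$ and $A\in\I^+$. Then there is a positive $A'\subseteq A$ such that $\cH=\F(f,A')$ includes a value of $\Gamma$ or satisfies $s(\cH)\notin\dom\Gamma$.}

\medskip
Suppose not. Given a positive $A'\subseteq A$, put $\cH=\F(f,A')$ and $s=s(\cH)\in\dom\Gamma$, and let $U$ be the first member of $\Gamma(s)\setminus\cH$. Since $\cH$ does not follow $s^\frown U$, we have $X\setminus U\notin\cH$. So both $A'_0=A'\cap f^{-1}[U]$ and $A'_1=A'\setminus f^{-1}[U]$ are positive.

Let $B_0,B_1\subseteq A$ be positive with $B_i\setminus A'_i\in\I$. Then $\F(f,B_1)$ includes $\cH$ and contains $X\setminus U$, so it follows $s^\frown U$. The filter $\F(f,B_0)$ contains $U$, so it does not. Hence $s(\F(f,B_0))\neq s(\F(f,B_1))$. Lemma \ref{lem:count} now yields $\cc$ distinct members of $\dom\Gamma$, a contradiction.

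\medskip
\textbf{The recursion.}
We build an increasing chain of tables, starting with the empty one, taking unions at limits and adding at most one entry at each step $y\in[\omega,\cc)$. At step $y$ choose $A$ with $\F(f_y,A)$ $\J$-thin, and apply the Claim to get $\cH=\F(f_y,A')$. If $\cH$ includes a value of the current table, do nothing. Otherwise extend the table by $\Gamma(s(\cH))=\cH$, put $y$ into $Y$, and let $\G_y=\cH$.

The resulting filters $\G_y$, $y\in Y$, are free $\J$-thin P-filters, and they are pairwise disjoint by (T3). By Proposition \ref{prop:filters}, the space $X$ is Hausdorff, $\BW(\I)$ and not $\BW(\J)$. It is not compact, being uncountable and locally countable.
\end{proof}

\begin{corollary}\label{cor:ZFC}\
\begin{itemize}
\item[(a)] For all $\Fs$ ideals $\I$ and $\J$ we have $\BW(\I)\subseteq\BW(\J)$ if and only if $\J\leq_{BW}\I$.
\item[(b)] For every tall $P^+$ ideal $\J$, in particular for $\cW$ and $\I_{1/n}$, there is a Hausdorff sequentially compact space which is not $\BW(\J)$.
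\item[(c)] There are $\cc$ summable ideals $\I$ for which the classes of Hausdorff $\BW(\I)$ spaces are pairwise incomparable under inclusion.
\item[(d)] There is a $T_1$ space which is $\BW(\cW)$ and not $\BW(\I_{1/n})$.
\end{itemize}
\end{corollary}

\begin{proof}
Combine Theorems \ref{thm:main} and \ref{thm:Hausdorff} with (K2), (K4) and (K5).
\end{proof}

Part (b) answers \cite[Question 2]{FT} without additional axioms. The next result answers the three questions about particular ideals in \cite[Section 6]{KL}.

\begin{corollary}\
\begin{itemize}
\item[(a)] There is a $T_1$ space in $\BW(\nwd)$ which is neither sequentially compact nor $\BW(\I_d)$.
\item[(b)] There is a $T_1$ space in $\BW(\I_d)$ which is not $\BW(\nwd)$.
\end{itemize}
\end{corollary}

\begin{proof}
(a): By (K4) and Theorem \ref{thm:main}, some $T_1$ space in $\BW(\nwd)$ is not sequentially compact. By (K1) and (K3), it is not $\BW(\I_d)$.

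(b): Let $Q=\mathbb Q\cap[0,1]$. We first recall why every $f:\omega\to Q$ maps some $A\in\I_d^+$ onto a nowhere dense set. Let $U_0,U_1,\ldots$ list the rational open intervals in $[0,1]$, and let $P_n=[2^n,2^{n+1})$. Considering $2^{k+2}$ disjoint subintervals of $U_k$, we find open intervals $V_k\subseteq U_k$ and infinite sets $M_0\supseteq M_1\supseteq\cdots$ such that $|P_n\cap f^{-1}[V_k]|\leq2^{-k-2}|P_n|$ for all $n\in M_k$. Choose increasing $n_k\in M_k$ and put
\[
A=\bigcup_{k\in\omega}\big(P_{n_k}\setminus f^{-1}[V_0\cup\dots\cup V_k]\big).
\]
Then $A$ contains at least half of each $P_{n_k}$, and $f[A]\cap V_k$ is finite for each $k$. So $A$ is as required.

Now repeat the construction of Theorem \ref{thm:main} for $\I=\I_d$, with $\omega\subseteq X$ identified with $Q$, choosing $A_y$ so that $N_y=f_y[A_y]\cap Q$ is nowhere dense (possibly empty). It remains to check the hypothesis of Proposition \ref{prop:filters}(b). Let $B\subseteq Q$ be dense in an open interval whose rational subintervals are $W_0,W_1,\ldots$, and let $y_0,y_1,\ldots\in Y$. Pick $q_k\in(B\cap W_k)\setminus(N_{y_0}\cup\dots\cup N_{y_k})$. The set $E=\{q_k:k\in\omega\}$ is somewhere dense and meets each $N_{y_k}$ in a finite set. Hence $X\setminus E\in\G_{y_k}$ for all $k$.
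\end{proof}

\section{Compact witnesses}

Compact spaces are $\BW(\J)$ for every maximal $\J$, so in this section $\J$ has to be nowhere maximal. The cardinal hypothesis in case (ii) below follows from Martin's axiom, from $\mathfrak d=\omega_1$, and from $\mathrm{non}(\mathcal M)=\omega_1$.

\begin{theorem}\label{thm:compact}
Assume one of the following:
\begin{itemize}
\item[(i)] CH holds, $\I$ is $\hBW$, and $\J$ is nowhere maximal and $P^+$;
\item[(ii)] $\pp=\max\{\bb,\sss\}$, and $\I$ and $\J$ are $\Fs$.
\end{itemize}
Then $\J\not\leq_{BW}\I$ if and only if some compact Hausdorff $\BW(\I)$ space is not $\BW(\J)$.
\end{theorem}

\begin{proof}
By (K1), we only need to consider the case $\J\not\leq_{BW}\I$. Let $(f_\alpha)_{\alpha<\cc}$ list the $\I$-to-one functions from $\omega$ to $\omega$, and let $(B_\alpha)_{\alpha<\cc}$ list $\J^+$. At step $\alpha$ we choose first a filter $\cH_\alpha=\F(f_\alpha,A_\alpha)$, where $A_\alpha\in\I^+$, and then a set $E_\alpha\in\J^+$, so that:
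\begin{itemize}
\item[(P1)] $\cH_\alpha$ is $\J$-thin and decides $E_\beta$ for all $\beta<\alpha$;
\item[(P2)] $E_\alpha\subseteq B_\alpha$ and $B_\alpha\setminus E_\alpha\in\J^+$;
\item[(P3)] $E_\alpha$ is unsplit by $E_\beta$ for all $\beta<\alpha$;
\item[(P4)] $\omega\setminus E_\alpha\in\cH_\beta$ for all $\beta\leq\alpha$.
\end{itemize}
This suffices. The family $\cL=\{E_\alpha:\alpha<\cc\}$ is almost laminar by (P3), and each $\cH_\alpha$ decides all its members by (P1) and (P4). By (P2) and Proposition \ref{prop:stone}, the space $K(\cL)$ is as required.

In both cases we start step $\alpha$ by fixing $A\in\I^+$ with $\F(f_\alpha,A)$ $\J$-thin, and $B\subseteq B_\alpha$ with $B,\,B_\alpha\setminus B\in\J^+$. We shall have $A_\alpha\subseteq A$ and $E_\alpha\subseteq B$.

\medskip
\textit{Case (i).} Apply $\hBW$ to $A$ and the countably many sets $f_\alpha^{-1}[E_\beta]$, $\beta<\alpha$, to get $A_\alpha$. Conditions (P3) and (P4) ask $E_\alpha$ to belong to countably many open dense families, so Lemma \ref{lem:dense} provides $E_\alpha$.

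\medskip
\textit{Case (ii).} Let $\kappa=\pp=\max\{\bb,\sss\}$. By \cite{KW} there are sets $Z_\xi\subseteq\omega$, $\xi<\kappa$, such that for each partition of $\omega$ into finite intervals some $Z_\xi$ includes infinitely many of the intervals and is disjoint from infinitely many of them. Write $Z_\xi^1=Z_\xi$ and $Z^0_\xi=\omega\setminus Z_\xi$.

\medskip
\textbf{Claim.} \emph{Let $\K$ be an $\Fs$ ideal, $g:\omega\to\omega$ be $\K$-to-one, $D\in\K^+$, and $\Sigma\subseteq2^{<\kappa}$ with $|\Sigma|<\cc$. Then there are a $\K$-positive $D'\subseteq D$ and $\sigma\in2^{<\kappa}$ such that no member of $\Sigma$ extends or equals $\sigma$, and $Z_\xi^{\sigma(\xi)}\in\F_\K(g,D')$ for all $\xi\in\dom\sigma$.}

\medskip
For a positive $D'\subseteq D$, the ideal dual to $\F_\K(g,D')$ is $\Fs$. If $\varphi$ is its submeasure, then $\omega$ can be partitioned into intervals $P_n$ with $\varphi(P_n)\geq n$. Hence $\F_\K(g,D')$ fails to decide some $Z_\xi$. Let $\delta$ be the least such $\xi$, and let $\sigma(D')\in2^\delta$ record the decisions made below $\delta$. The sets $D'\cap g^{-1}[Z_\delta^i]$, $i<2$, are positive, and positive sets contained in the $i$-th of them modulo $\K$ have sequences extending $\sigma(D')^\frown i$. By Lemma \ref{lem:count}, there are $\cc$ pairwise incomparable sequences of the form $\sigma(D')$. Each member of $\Sigma$ extends or equals at most one of them, and the Claim follows.

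\medskip
We now attach labels $\sigma_\alpha,\tau_\alpha\in2^{<\kappa}$ to $\cH_\alpha$ and $E_\alpha$, in such a way that
\[
Z_\xi^{\sigma_\alpha(\xi)}\in\cH_\alpha\quad(\xi\in\dom\sigma_\alpha),\qquad E_\alpha\subseteq^\star Z_\xi^{\tau_\alpha(\xi)}\quad(\xi\in\dom\tau_\alpha).
\]
Each new label is obtained from the Claim, with $\Sigma$ the set of all earlier labels. So the labels are distinct, fewer than $\kappa$ earlier labels are initial segments of the new one, and all other earlier labels are incomparable with it. Incomparable labels cause no work: if $\sigma_\beta$ and $\tau_\gamma$ are incomparable, then $\omega\setminus E_\gamma\in\cH_\beta$, and if $\tau_\beta$ and $\tau_\gamma$ are incomparable, then $E_\beta\cap E_\gamma$ is finite.

Apply the Claim to $\I$, $f_\alpha$ and $A$, obtaining $A'$ and $\sigma_\alpha$. By Lemma \ref{lem:dense} for $\I$, there is a positive $A_\alpha\subseteq A'$ unsplit by all $f_\alpha^{-1}[E_\beta]$ with $\beta<\alpha$ and $\tau_\beta\subseteq\sigma_\alpha$. This gives (P1).

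Next apply the Claim to $\J$, the identity function and $B$, obtaining $B'$ and $\tau_\alpha$. By Lemma \ref{lem:dense} for $\J$, there is a positive $E_\alpha\subseteq B'$ which is unsplit by $Z_\xi$ for $\xi\in\dom\tau_\alpha$, is unsplit by $E_\beta$ for $\beta<\alpha$ with $\tau_\beta\subseteq\tau_\alpha$, and has its complement in $\cH_\beta$ for $\beta\leq\alpha$ with $\sigma_\beta\subseteq\tau_\alpha$. Since $B'\setminus Z_\xi^{\tau_\alpha(\xi)}\in\J$, we get $E_\alpha\subseteq^\star Z_\xi^{\tau_\alpha(\xi)}$. Conditions (P2)--(P4) follow.
\end{proof}

For $\J=\Fin$ no extra axiom is needed, provided that $\I$ is $\widehat P^+$.

\begin{theorem}\label{thm:compactFin}
Let $\I$ be a $\widehat P^+$ ideal. Then $\Fin\not\leq_{BW}\I$ if and only if some compact Hausdorff $\BW(\I)$ space is not sequentially compact.
\end{theorem}

\begin{proof}
Again by (K1), assume $\Fin\not\leq_{BW}\I$. For a transfinite sequence $s=(s_\xi)_{\xi<\delta}$ of subsets of $\omega$, let $P(s)$ be the family of infinite sets almost contained in every $s_\xi$. Let $\cM$ be a function that assigns to each $s$ in its domain a maximal almost disjoint subfamily of $P(s)$, possibly finite or empty. Call $s$ a \emph{path} if $s\rest\xi\in\dom\cM$ and $s_\xi\in\cM(s\rest\xi)$ for all $\xi<\delta$. Call $\cM$ a \emph{scheme} if every member of $\dom\cM$ is a path.

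Let $\cL(\cM)$ be the union of the values of a scheme $\cM$. Each of its members is the last term of a path. Paths are $\subseteq^\star$-decreasing, and two incomparable paths have almost disjoint terms at their first difference. Thus $\cL(\cM)$ is almost laminar.

For a free filter $\cH$ on $\omega$, the paths with all terms in $\cH$ are the initial segments of one path $s(\cH)$. We call $\cH$ \emph{settled} if $s(\cH)\in\dom\cM$ and $\omega\setminus L\in\cH$ for all $L\in\cM(s(\cH))$. A settled filter stays settled when the scheme is extended. It also decides every $L\in\cL(\cM)$. Indeed, let $L$ be the last term of a path $t$. If $t\subseteq s(\cH)$, then $L\in\cH$. If $t$ properly extends $s(\cH)$, then $L$ is almost contained in a member of $\cM(s(\cH))$. Otherwise $L$ is almost disjoint from a term of $s(\cH)$.

We construct an increasing chain of schemes in $\cc$ steps, adding at most one sequence to the domain at each step, and performing all tasks of the following two kinds.

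\medskip
\textit{Task 1: given an $\I$-to-one $f:\omega\to\omega$, settle some $\F(f,A')$.} Choose $A$ with $\F(f,A)$ $\Fin$-thin. We claim that for some positive $A'\subseteq A$ the filter $\cH=\F(f,A')$ is settled or satisfies $s(\cH)\notin\dom\cM$. Otherwise, for each such $A'$ some $L\in\cM(s(\cH))$ is not decided by $\cH$. For positive sets $B$ contained modulo $\I$ in $A'\cap f^{-1}[L]$, the path $s(\F(f,B))$ extends $s(\cH)^\frown L$. For those contained modulo $\I$ in $A'\setminus f^{-1}[L]$, it does not. Lemma \ref{lem:count} then gives $|\dom\cM|\geq\cc$, which is false.

If $s=s(\cH)\notin\dom\cM$, let $\cM(s)$ be a maximal almost disjoint subfamily of $\{L\in P(s):\omega\setminus L\in\cH\}$. As $\cH$ is $\Fin$-thin, this family is also maximal in $P(s)$. Now $\cH$ is settled.

\medskip
\textit{Task 2: given an infinite $D$, split it by a member of $\cL(\cM)$.} Suppose that $D$ is not yet split. Let $s=s(\cH)$ for $\cH=\{C:D\subseteq^\star C\}$, so that $D\in P(s)$. If $s$ were in $\dom\cM$, then $D$ would have infinite intersection with some $L\in\cM(s)$. Being unsplit, it would be almost contained in $L$, contrary to the maximality of $s$. So we are free to choose $\cM(s)$, and we let it contain an infinite $L\subseteq D$ with $D\setminus L$ infinite.

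\medskip
For the final scheme $\cM$, Proposition \ref{prop:stone} shows that $K(\cL(\cM))$ is $\BW(\I)$ and not $\BW(\Fin)$.
\end{proof}

By (K1), (K3) and (K4) we obtain:

\begin{corollary}
In ZFC there is a compact Hausdorff $\BW(\I_{1/n})$ space which is neither sequentially compact nor $\BW(\cW)$.
\end{corollary}

\section{Hausdorff witnesses need not exist}

We use the following three assumptions.
\begin{itemize}
\item[(H1)] $2^{\omega_1}=\cc$.
\item[(H2)] There is a $\subseteq^\star$-decreasing sequence $(R_\xi)_{\xi<\omega_1}$ of infinite subsets of $\omega$ which, together with the cofinite sets, generates an ultrafilter.
\item[(H3)] There is a set $T\subseteq\omega_1^{<\omega_1}$ of cardinality $\omega_1$ which is closed under initial segments, contains $t^\frown\xi$ for all $t\in T$ and $\xi<\omega_1$, and is Baire: as a forcing notion ordered by extension, it has the property that countable intersections of dense open sets are dense.
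\end{itemize}

\begin{proposition}\label{prop:model}
The conjunction of \textup{(H1)--(H3)} is consistent relative to ZFC.
\end{proposition}

\begin{proof}
We use Kunen's well-known construction of an ultrafilter with $\omega_1$ generators (see \cite[Chapter VIII]{Ku}). Start with a model $V$ of GCH and add $\omega_2$ Cohen reals. Then perform a finite support iteration of length $\omega_1$. At stage $\xi$, choose a free ultrafilter containing all $R_\eta$, $\eta<\xi$, and add a pseudo-intersection $R_\xi$ of it by the usual $\sigma$-centered forcing. Every subset of $\omega$ in the final model appears at some stage $\xi$, so $R_\xi$ is unsplit by it. This gives (H2). The whole forcing is ccc and has a dense subset of size $\omega_2$, so counting nice names gives $2^{\omega_1}=\cc=\omega_2$.

Let $T=(\omega_1^{<\omega_1})^V$. It has cardinality $\omega_1$ by CH in $V$. By Easton's lemma \cite[Lemma 15.19]{Je}, a $\sigma$-closed forcing of $V$ adds no countable sequences of ordinals over a ccc extension of $V$. Hence $T$ is Baire in the final model.
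\end{proof}

\begin{theorem}\label{thm:fail}
Assume \textup{(H1)--(H3)}. There is an $\hBW$ ideal $\I$ such that $\Fin\not\leq_{BW}\I$ and every Hausdorff $\BW(\I)$ space is sequentially compact.
\end{theorem}

\begin{proof}
A \emph{system} is a family $D=(D_t)_{t\in T}$ of infinite subsets of $\omega$ such that $D_s\subseteq^\star D_t$ whenever $s\supseteq t$. By (H1) there are only $\cc$ systems. We shall build all of them into one ideal.

\medskip
\textbf{The ideal.}
By \cite{EK} there is a family of $\cc$ functions from $\omega$ to $\omega$ which is independent: any finitely many of them simultaneously take any prescribed values at infinitely many points. Choose distinct members $f_D$, for all systems $D$, and $g_t$, for $t\in T$, of such a family. Put $C_t=g_t^{-1}[\{0\}]$.

If $G\subseteq T$ is a generic filter, consider the following sets:
\begin{itemize}
\item the cofinite subsets of $\omega$;
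\item $C_t$ for $t\in G$, and $\omega\setminus C_t$ for $t\in T\setminus G$;
\item $f_D^{-1}[D_t\setminus k]$ for ground model systems $D$, $t\in G$ and $k\in\omega$.
\end{itemize}
Since $G$ is a chain and the functions are independent, these sets have the finite intersection property. Let $\dot\cV$ be a $T$-name for an ultrafilter containing them, and define, in the ground model,
\[
\I=\{C\subseteq\omega:\ \Vdash_T C\notin\dot\cV\}.
\]
This is an ideal. It is forced that $C_t\in\dot\cV$ if and only if $t\in\dot G$. Therefore each $C_t$ is positive, and $C_t\setminus A\in\I$ whenever $t\Vdash A\in\dot\cV$. In particular:
\begin{itemize}
\item[(I1)] every $A\in\I^+$ includes some $C_t$ modulo $\I$;
\item[(I2)] if $s\supseteq t$, then $C_s$ is included modulo $\I$ in $C_t$ and in each $f_D^{-1}[D_s\setminus k]$.
\end{itemize}

\medskip
\textbf{$\I$ is $\hBW$.}
Let $A\in\I^+$ and $Y_0,Y_1,\ldots\subseteq\omega$. As $T$ is Baire, some $t$ forces $A\in\dot\cV$ and decides all the statements $Y_k\in\dot\cV$. Then $A\cap C_t$ is positive and, for each $k$, is included modulo $\I$ in $Y_k$ or in its complement.

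\medskip
\textbf{$\Fin\not\leq_{BW}\I$.}
We apply Lemma \ref{lem:thin}. Let $f:\omega\to\omega$. If $f$ has a positive fiber $A$, then $\F(f,A)$ is principal and so $\Fin$-thin. Otherwise we show that $\F(f,\omega)$ is $\Fin$-thin. Given an infinite $B$, take $\cc$ almost disjoint infinite subsets of $B$. Their preimages under $f$ have pairwise intersections in $\I$. By (I1), at most $|T|=\omega_1$ of these preimages are positive. Since $\cc>\omega_1$, some infinite $E\subseteq B$ has $f^{-1}[E]\in\I$.

\medskip
\textbf{Hausdorff $\BW(\I)$ spaces are sequentially compact.}
Let $X\in\BW(\I)$ be Hausdorff, and suppose that a sequence $(x_n)_{n\in\omega}$ in $X$ has no convergent subsequence. We first show:
\begin{itemize}
\item[$(*)$] For every system $D$ there are $t\in T$ and $x\in X$ such that $x$ is a cluster point of $(x_m)_{m\in D_s}$ for all $s\supseteq t$.
\end{itemize}
The sequence $(x_{f_D(n)})_{n\in\omega}$ is $\I$-convergent to some $x$ on a positive set, hence by (I1) on some $C_t$. Let $s\supseteq t$, let $U$ be a neighborhood of $x$, and let $k\in\omega$. By (I2), all $n\in C_s$ outside a set from $\I$ satisfy both $x_{f_D(n)}\in U$ and $f_D(n)\in D_s\setminus k$. As $C_s$ is positive, there is such an $n$. This proves $(*)$.

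For an infinite $M\subseteq\omega$, let $R^M_\xi$ be the image of $R_\xi$ under the increasing enumeration of $M$. Let $u_M$ be the free ultrafilter generated by these sets. If $x$ is a cluster point of $(x_m)_{m\in R^M_\xi}$ for cofinally many $\xi$, then $x$ is a $u_M$-limit of $(x_n)$.

Apply $(*)$ to the system $D_s=R^M_{\sup\operatorname{ran}s}$. Looking at the immediate successors of $t$, we see that $(x_n)$ has a $u_M$-limit $x(M)$. This limit is unique because $X$ is Hausdorff. Since $(x_m)_{m\in M}$ does not converge, there is an open $U\ni x(M)$ for which $M'=\{m\in M:x_m\notin U\}$ is infinite. As $M'\in u_{M'}$, we have $x(M')\notin U$. So every infinite $M$ has an infinite subset $M'$ with $x(M')\neq x(M)$.

Now define one more system by recursion on $T$. Put $D_\emptyset=\omega$. At a node of limit length, take an infinite pseudo-intersection of the countably many sets assigned to its predecessors. If $D_t=M$, put
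\[
D_{t^\frown(2\xi)}=R^M_\xi\quad\text{and}\quad D_{t^\frown(2\xi+1)}=R^{M'}_\xi\qquad(\xi<\omega_1).
\]
Let $t$ and $x$ be given by $(*)$ for this system, and let $M=D_t$. Then $x$ is both a $u_M$-limit and a $u_{M'}$-limit of $(x_n)$. Hence $x(M)=x=x(M')$, a contradiction.
\end{proof}

Since $\Fin$ is nowhere maximal and $P^+$, Theorems \ref{thm:KL} and \ref{thm:fail} and Proposition \ref{prop:model} give:

\begin{corollary}\label{cor:indep}
The following statement is independent of ZFC: for every $\hBW$ ideal $\I$ and every nowhere maximal $P^+$ ideal $\J$ with $\J\not\leq_{BW}\I$, some Hausdorff $\BW(\I)$ space is not $\BW(\J)$.
\end{corollary}

\section{Concluding remarks}\label{sec:last}

For the ideal $\I$ of Theorem \ref{thm:fail}, Theorem \ref{thm:main} still provides a $\BW(\I)$ space that is $T_1$ and not sequentially compact. So ZFC cannot replace $T_1$ by Hausdorff in Theorem \ref{thm:main}. The same ideal shows that $\widehat P^+$ cannot be weakened to $\hBW$ in Theorem \ref{thm:compactFin}. In particular, this ideal is not $\widehat P^+$, and so it is not $\Fs$. The following questions are left open here.
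\begin{itemize}
\item Does ZFC provide a Hausdorff witness for every pair of $\Fs$ ideals with $\J\not\leq_{BW}\I$? We have shown that it does if $\I$ is a P-ideal or $\J=\Fin$, and that $\pp=\max\{\bb,\sss\}$ suffices in general. A test case is $\I=\cW$ and $\J=\I_{1/n}$, the only item of \cite[Corollary 5.4]{KL} for which our ZFC witness is merely $T_1$.
\item Is there in ZFC a compact Hausdorff sequentially compact space which is not $\BW(\cW)$?
\item Theorem \ref{thm:main} reduces the inclusion $\BW(\I)\subseteq\BW(\J)$ to the relation $\J\leq_{BW}\I$ whenever $\J$ is $P^+$. Can this inclusion be independent of ZFC for Borel ideals when $\J$ is not $P^+$?
\end{itemize}

\end{document}
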